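\documentclass[pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tw}{\tilde{w}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{Sharp resolution limits for the quantum-classical correspondence of work distributions with initial coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For initial states with quantum coherence, fluctuating work is commonly described by quasi-probabilities such as the full counting statistics (FCS) and the Margenau-Hill distribution (MH). A formal expansion in $\hbar$ has shown that both are classical at leading order. That expansion concerns special states and does not say how finely the work may be resolved. Here we prove error bounds for all initial states with finite moments and all smooth Hamiltonians with bounded second and higher derivatives. At energy resolution $\sigma$, the $L^1$ distance from the classical prediction is $O(\hbar^2/\sigma^3)$ for the FCS and $O(\hbar^2/\sigma^4)$ for the MH, and both bounds are sharp. The FCS is thus classical for $\sigma\gg\hbar^{2/3}$. The MH, and every other ordering of the same family, fails already at $\sigma\sim\hbar^{1/2}$, even in a Glauber coherent state. We also prove that, when the classical work function has curved level sets, no quantum measurement reproduces the classical distribution at $\sigma\sim\hbar^{2/3}$. The $\hbar^2$ correction is obtained in closed form, and an exact solution of the dragged harmonic oscillator illustrates the results.
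\end{abstract}

\maketitle

\section{Introduction}

In a small driven system, work fluctuates from one realization to the next. Classically it is a function of the phase space trajectory, and its distribution obeys the fluctuation theorems \cite{Jar97,Sei12}. For a quantum system without initial coherence, the accepted substitute is the two-projective energy measurement (TPM) \cite{Kur00,Tas00,Tal07}. Its classical limit has been studied with WKB methods, semiclassical propagators and expansions in $\hbar$ \cite{Jar15,Gar17,Fei18,Bro20}.

With initial coherence, no positive distribution that is linear in the state can both give the mean energy change and reduce to the TPM on incoherent states \cite{Per17}. One may give up positivity. This leads to the full counting statistics (FCS) \cite{Sol15}, the Margenau-Hill distribution (MH) \cite{All14}, the Kirkwood-Dirac distribution (KD) \cite{Los23}, and Francica's interpolating family \cite{Fra22}. Pan, Fei, Qiu, Zhang and Quan \cite{Pan19} expanded the FCS and MH characteristic functions formally in $\hbar$, for states evolved from thermal equilibrium. They found the classical result at leading order and different corrections at order $\hbar^2$.

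Three later works are close to ours. Pei, Chen and Quan \cite{Pei23} singled out the MH by a list of axioms and checked its classical limit for a breathing oscillator. Pinto Silva and Gelbwaser-Klimovsky \cite{Pin24} bounded the distance between the classical distribution and that of the work operator \cite{All05}, assuming small relative errors in all moments and commutators. Francica and Dell'Anna \cite{Fra23} found that, for a global quench of a long Ising chain, the FCS becomes Gaussian and approaches the distribution of the work operator, while the other members of the family become real parts of complex Gaussians. To our knowledge, there is no error bound for the classical limit of these quasi-probabilities in general states, and the energy resolution at which the correspondence ends is not known. The resolution matters because the work fluctuations of a minimal wave packet are only of order $\hbar^{1/2}$, so that a limit taken at fixed resolution does not test them.

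In the present paper we settle both points. We bound the $L^1$ distance between the quantum and classical work distributions at resolution $\sigma$, uniformly over initial states with bounded moments. These include excited Fock states and macroscopic superpositions. We show that the correspondence ends at $\sigma\sim\hbar^{2/3}$ for the FCS and at $\sigma\sim\hbar^{1/2}$ for every other ordering, and that in general no measurement can pass the scale $\hbar^{2/3}$. We also turn the expansion of Ref.~\cite{Pan19} into an explicit formula with a proved remainder.

Section~\ref{sec:main} contains the general results. Section~\ref{sec:ho} solves the dragged harmonic oscillator exactly. Section~\ref{sec:disc} discusses the consequences and concludes. The technical estimates are proved in the appendices.

\section{\label{sec:main}Quantum-classical correspondence at finite energy resolution}

Consider an isolated system with $d$ degrees of freedom, prepared in a state $\hat\rho$ and driven from $t=0$ to $t=\tau$. Units are dimensionless, so that $\hbar$ is a small parameter. We write $z=(x,p)$ and $\jb{z}=(1+|z|^2)^{1/2}$, and $\Op(f)$ is the operator with Weyl symbol $f$. The Hamiltonian is $\hat H(t)=\Op(H(\cdot,t))$, where $H$ is real, smooth, independent of $\hbar$, and satisfies
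\begin{equation}
\sup_{z,\;0\le t\le\tau}\left(|\partial_z^\alpha H|+|\partial_z^\alpha\partial_tH|\right)<\infty\qquad\text{for all }|\alpha|\ge2.
\label{hyp}
\end{equation}
For a smooth $H=p^2/2m+V(x,t)$, this restricts only the behavior of $V$ at infinity. The motion may be regular or chaotic. Of the state we require only a finite moment
\begin{equation}
M_k=\Tr\left[\hat\rho\,(1+\hat x^2+\hat p^2)^k\right].
\end{equation}

Let $\hat U(t)$ be the evolution operator, and set $\hat A=\hat H(0)$ and $\hat B=\hat U^\dagger(\tau)\hat H(\tau)\hat U(\tau)$. For a probability measure $\mu$ on $[-\frac12,\frac12]$, which we call an ordering, define
\begin{equation}
\Phi_\mu(\eta)=\int\mu(\dd\theta)\,\Tr[\hat\rho\,\hat E_\theta(\eta)],\qquad
\hat E_\theta(\eta)=\ee^{-\ii(\frac12+\theta)\eta\hat A}\,\ee^{\ii\eta\hat B}\,\ee^{-\ii(\frac12-\theta)\eta\hat A}.
\label{Phi}
\end{equation}
The FCS is $\mu=\delta_0$, the MH is $\mu=\frac12(\delta_{1/2}+\delta_{-1/2})$, the KD is $\mu=\delta_{\pm1/2}$, and the family of Ref.~\cite{Fra22} is $\mu=\frac12(\delta_\theta+\delta_{-\theta})$. All of them equal the TPM when $[\hat\rho,\hat A]=0$. We put $\mu_n=\int\theta^n\mu(\dd\theta)$. Thus $\mu_1=\mu_2=0$ for the FCS, while $\mu_1=0$ and $\mu_2=1/4$ for the MH.

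Let $\varphi_t$ be the classical flow. As functions of the initial point, the initial energy, the final energy and the work are
\begin{equation}
h(z)=H(z,0),\qquad b(z)=H(\varphi_\tau(z),\tau),\qquad w=b-h=\int_0^\tau(\partial_tH)(\varphi_t(z),t)\,\dd t.
\end{equation}
The classical prediction is obtained by weighting the initial points with the Wigner function $P_\rho$:
\begin{equation}
\Phi_\cl(\eta)=\int\dd z\,P_\rho(z)\,\ee^{\ii\eta w(z)}.
\end{equation}
A resolution $\sigma$ is modeled by Gaussian smoothing. For $\Phi=\Phi_\mu$ or $\Phi_\cl$ we define
\begin{equation}
P^\sigma(W)=\int\frac{\dd\eta}{2\pi}\,\ee^{-\ii\eta W-\sigma^2\eta^2/2}\,\Phi(\eta),\qquad
\Delta_\mu(\sigma)=\int\dd W\,|P^\sigma_\mu(W)-P^\sigma_\cl(W)|.
\label{Delta}
\end{equation}
The distance $\Delta_\mu$ bounds the error in the probability of every set of work values.

\subsection{Phase space formulation of the evolution in the counting parameter}

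Resolution $\sigma$ probes $|\eta|\sim1/\sigma$, so we need estimates that survive when $\eta$ grows as $\hbar\to0$. We therefore treat $\eta$ as the evolution parameter. With $\hat D=\hat B-\hat A$ and $q=\frac12+\theta$, differentiation of Eq.~(\ref{Phi}) gives
\begin{equation}
\partial_\eta\hat E_\theta=\ii\hat G_\theta\hat E_\theta,\qquad
\hat G_\theta=\ee^{-\ii q\eta\hat A}\left[q\hat D+(1-q)\,\ee^{\ii\eta\hat B}\hat D\,\ee^{-\ii\eta\hat B}\right]\ee^{\ii q\eta\hat A}.
\label{gen}
\end{equation}
Here we used $\ee^{\ii\eta\hat B}\hat A\ee^{-\ii\eta\hat B}=\hat B-\ee^{\ii\eta\hat B}\hat D\ee^{-\ii\eta\hat B}$. The FCS operator $\hat E_0$ is the Strang splitting \cite{Str68} of $\ee^{\ii\eta\hat D}$, whereas the KD operators are its first-order splittings. This difference is the origin of the two resolution scales.

To keep track of remainders, let $\epsilon=\hbar^{2/3}$ and $\|\psi\|_j=\|(1+\hat x^2+\hat p^2)^{j/2}\psi\|$. For a family of operators we write $\hat X=\cO(r)$ if, for every $j$, there are $k$ and $C$ such that
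\begin{equation}
\|\hat X\psi\|_j\le C\,r\,\ee^{C\epsilon|\eta|}\,\|\psi\|_k
\label{bigO}
\end{equation}
for all Schwartz functions $\psi$, all real $\eta$, all orderings and all small $\hbar$. These estimates multiply, and powers of $\hbar|\eta|$ can be absorbed in the exponential. We write $f\in S_n$ if $|\partial^\alpha f|\le C_\alpha\jb{z}^n$ for all $\alpha$, uniformly in any parameters, and $S=\bigcup_nS_n$.

Let $J(x,p)=(p,-x)$. The symplectic operator $\Lambda$ is defined by $f\Lambda f'=\{f,f'\}=\nabla f\cdot J\nabla f'$, and $w''$ is the Hessian of $w$. Three classical functions will appear:
\begin{equation}
g=\{w,h\},\qquad c=w''(J\nabla w,J\nabla w),\qquad
\kappa=\frac{\{g,h\}+2\{g,w\}+c}{24}.
\label{gck}
\end{equation}
The function $g$ vanishes identically only if the initial and final energies Poisson commute. The function $c$ measures the curvature of the level sets of $w$ in the direction $J\nabla w$.

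Appendix~\ref{app:gen} shows that the generator has the expansion
\begin{align}
\hat G_\theta&=\Op\left(w+\hbar^2w_2-2\theta\hbar\eta\,g+\hbar^2\eta^2\gamma_\theta\right)+\cO(\hbar^3\jb{\eta}^3),\label{Gexp}\\
\gamma_\theta&=\left(\tfrac18+\tfrac32\theta^2\right)\{g,h\}+\left(\tfrac14-\tfrac12\theta\right)\{g,w\},\qquad
w_2=\frac1{24}\int_0^\tau\dd t\,\left[H(\cdot,t)\,\Lambda^3\,(b\circ\varphi_t^{-1})\right]\circ\varphi_t.
\end{align}

We next write the classical prediction in the same form. Take a smooth cutoff $\chi$ of compact support, equal to one on the unit ball, and set
\begin{equation}
\tw(z)=\chi(z/R)\,w(z),\quad R=\hbar^{-1/10},\qquad
\hat W=\Op(\tw),\qquad\hat K(\eta)=\Op(\ee^{\ii\eta\tw}).
\end{equation}
Then $\hat W$ is a bounded self-adjoint version of the work operator. An element of $S$ that vanishes for $|z|\le R$ belongs to $\hbar^NS$ for every $N$. Hence $\tw$ and $w$ are interchangeable everywhere except in the exponent. Appendix~\ref{app:osc} proves that, for $a,f\in S$ and every $N$,
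\begin{align}
\Op(a\,\ee^{\ii\eta\tw})&=\cO(1),\label{bdd}\\
\Op(f)\,\Op(a\,\ee^{\ii\eta\tw})&=\sum_{n<N}\frac{(\ii\hbar/2)^n}{n!}\Op\left(f\Lambda^n[a\,\ee^{\ii\eta\tw}]\right)+\cO(\hbar^N\jb{\eta}^N).\label{moyal}
\end{align}
We apply Eq.~(\ref{moyal}) with $f=\tw$, $a=1$ and $N=3$. The term $n=1$ vanishes, and $w\Lambda^2\ee^{\ii\eta w}=(\ii\eta\,w\Lambda^2w-\eta^2c)\,\ee^{\ii\eta w}$. Together with Eqs.~(\ref{gen}) and (\ref{Gexp}), this gives
\begin{align}
(\partial_\eta-\ii\hat W)\hat K&=-\tfrac{\ii}{8}\hbar^2\eta^2\,\Op(c\,\ee^{\ii\eta\tw})+\cO(\hbar^2\jb{\eta}+\hbar^3\jb{\eta}^3),\label{resK}\\
(\partial_\eta-\ii\hat W)\hat E_\theta&=\ii\,\Op(-2\theta\hbar\eta\,g+\hbar^2\eta^2\gamma_\theta)\,\hat E_\theta+\cO(\hbar^2+\hbar^3\jb{\eta}^3).\label{resE}
\end{align}
The quantum and classical characteristic operators thus solve the same equation, up to small source terms.

\subsection{Distance between quantum and classical work statistics}

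We first average Eq.~(\ref{resE}) over $\mu$. Since $[\hat A,\hat B]=\cO(\hbar)$, Duhamel's formula gives $[\hat A,\ee^{\ii\eta\hat B}]=\cO(\hbar|\eta|)$. From $\partial_\theta\hat E_\theta=-\ii\eta[\hat A,\hat E_\theta]$ we then obtain $\hat E_\theta-\hat E_0=\cO(|\theta|\hbar\eta^2)$, and hence
\begin{equation}
\int\mu(\dd\theta)\,\theta\hat E_\theta=\mu_1\hat E_0+\cO(\mu_2\hbar\eta^2).
\end{equation}
For a normalized Schwartz function $\psi$, put $\Psi(\eta)=[\int\mu(\dd\theta)\hat E_\theta-\hat K]\psi$. Then $\Psi(0)=0$, and Eqs.~(\ref{resK}) and (\ref{resE}) yield
\begin{equation}
\|(\partial_\eta-\ii\hat W)\Psi\|\le C\left(\hbar^2+|\mu_1|\hbar|\eta|+\hbar^2\eta^2+\mu_2\hbar^2|\eta|^3\right)\ee^{C\epsilon|\eta|}\|\psi\|_k.
\label{res}
\end{equation}
Because $\ee^{-\ii\eta\hat W}$ is unitary, $\|\Psi(\eta)\|$ is bounded by the integral of the right-hand side from $0$ to $|\eta|$. This controls the characteristic functions.

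The same estimate controls the distributions. Let $\Psi$ be any continuously differentiable vector function with $\Psi(0)=0$, and let $F^\sigma(W)$ be the transform of $\langle\psi|\Psi(\eta)\rangle$ as in Eq.~(\ref{Delta}). Appendix~\ref{app:L1} shows that, for $\sigma\ge\epsilon$,
\begin{equation}
\|(\partial_\eta-\ii\hat W)\Psi\|\le\sum_{n=0}^3r_n|\eta|^n\ee^{C\epsilon|\eta|}
\quad\Longrightarrow\quad
\int\dd W\,|F^\sigma|\le C'\sum_{n=0}^3\frac{r_n}{\sigma^{n+1}}.
\label{L1}
\end{equation}
We apply this to Eq.~(\ref{res}), and also to $\Psi=(\hat K-\ee^{\ii\eta\hat W})\psi$, for which only Eq.~(\ref{resK}) is needed.

It remains to remove the cutoff. We have $\langle\psi|\hat K\psi\rangle=\int P_\psi\ee^{\ii\eta\tw}\dd z$, and Appendix~\ref{app:osc} shows that for all $n$ and $N$ there is a $k$ with
\begin{equation}
\int_{|z|>R}\jb{z}^n|P_\psi(z)|\,\dd z\le C\hbar^N\|\psi\|_k^2.
\label{tail}
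\end{equation}
Replacing $\tw$ by $w$ therefore costs $O(\hbar^N)$ in $L^1$ and $O(\hbar^N|\eta|)$ in the characteristic function. Finally, $\|\psi\|_k\le\|\psi\|_k^2$, and the bounds extend to general states by density and by the spectral decomposition of $\hat\rho$. We arrive at our main result.

\begin{result}\label{r1}
Assume Eq.~(\ref{hyp}). There are constants $k$, $C$ and $\hbar_0$, depending only on $H$ and $\tau$, such that for all $\hbar\le\hbar_0$, all orderings and all states with $M_k<\infty$,
\begin{align}
|\Phi_\mu(\eta)-\Phi_\cl(\eta)|&\le CM_k\left[|\mu_1|\hbar\eta^2+\mu_2\hbar^2\eta^4+\hbar^2(|\eta|+|\eta|^3)\right],&&|\eta|\le\hbar^{-2/3},\label{main1}\\
\Delta_\mu(\sigma)&\le CM_k\left[|\mu_1|\frac{\hbar}{\sigma^2}+\mu_2\frac{\hbar^2}{\sigma^4}+\frac{\hbar^2}{\sigma^3}\right],&&\hbar^{2/3}\le\sigma\le1.\label{main2}
\end{align}
In the same range of $\sigma$, the smoothed outcome distribution of a projective measurement of $\hat W$ is within $CM_k\hbar^2/\sigma^3$ of $P^\sigma_\cl$ in $L^1$.
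\end{result}

By the last statement, the negativity of $P^\sigma_\mu$ is also bounded by a multiple of the right-hand side of Eq.~(\ref{main2}), even if $P_\rho$ takes negative values. If $P_\rho$ is within $O(\hbar^2)$ in $L^1$ of an $\hbar$-independent classical density, as in the example of Ref.~\cite{Pan19}, Eq.~(\ref{main2}) holds with that density in place of $P_\rho$.

For bounded $\eta$ we can go one order further. Solving Eq.~(\ref{gen}) with Eqs.~(\ref{Gexp}) and (\ref{moyal}) gives the following formula (see Appendix~\ref{app:gen}).

\begin{result}\label{r2}
For a suitable $k$ and for $\eta$ in any bounded interval,
\begin{equation}
\Phi_\mu(\eta)=\int\dd z\,P_\rho\,\ee^{\ii\eta w}\left\{1-\ii\mu_1\hbar\eta^2g+\hbar^2\left[\ii\eta w_2+\frac{\eta^2}{16}w\Lambda^2w+\ii\eta^3\kappa+\frac{\mu_2}{2}\left(\ii\eta^3\{g,h\}-\eta^4g^2\right)\right]\right\}+O(M_k\hbar^3).
\label{second}
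\end{equation}
\end{result}

The term with $\mu_2=1/4$ is the difference between the MH and the FCS, which Ref.~\cite{Pan19} evaluated numerically for one model. For the TPM with a thermal initial state, the $\hbar^2$ correction was studied in Ref.~\cite{Fei18}.

\subsection{Resolution limits of the quasi-probabilities}

We now show that Eq.~(\ref{main2}) cannot be improved. A family of pure states is said to concentrate at $z_0$ if, for every $j$, the norms $\|\psi\|_j$ stay bounded and $\|(\hat z-z_0)\psi\|_j\to0$ as $\hbar\to0$. On such states the source terms in Eqs.~(\ref{resK}) and (\ref{resE}) act as numbers. Appendix~\ref{app:scal} integrates the two equations and finds, for each fixed $\xi$,
\begin{align}
\Phi_\mu(\xi\hbar^{-1/2})&=\Phi_\cl(\xi\hbar^{-1/2})\int\mu(\dd\theta)\,\ee^{-\ii\theta g(z_0)\xi^2}+o(1),\label{fresnel}\\
\Phi_{\rm FCS}(\xi\hbar^{-2/3})&=\Phi_\cl(\xi\hbar^{-2/3})\,\ee^{\ii\kappa(z_0)\xi^3}+o(1).\label{airy}
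\end{align}
At its resolution limit, the MH is thus the classical distribution convolved with the real part of a Fresnel kernel, and the FCS is the classical distribution convolved with an Airy function. Complex Gaussians were found for the Ising chain in Ref.~\cite{Fra23}. The Airy scale $\hbar^{2/3}$ is familiar from Wigner functions of energy eigenstates and spectral windows \cite{Ber77,Han22}.

Lower bounds follow from $\Delta_\mu(\sigma)\ge\ee^{-\sigma^2\eta^2/2}|\Phi_\mu(\eta)-\Phi_\cl(\eta)|$. In the Glauber coherent state centered at $z_0$, dominated convergence gives $|\Phi_\cl(\xi\hbar^{-1/2})|\to\ee^{-|\nabla w(z_0)|^2\xi^2/4}$. For $\sigma\le\sigma_0\hbar^{1/2}$ we obtain
\begin{equation}
\liminf_{\hbar\to0}\Delta_\mu(\sigma)\ge\sup_\xi\,\ee^{-(2\sigma_0^2+|\nabla w(z_0)|^2)\xi^2/4}\left|1-\int\mu(\dd\theta)\,\ee^{-\ii\theta g(z_0)\xi^2}\right|.
\label{low1}
\end{equation}
If $g(z_0)\ne0$, the right-hand side vanishes only for $\mu=\delta_0$.

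For the FCS we use squeezed states. Suppose $\nabla w(z_0)\ne0$, and choose affine symplectic coordinates centered at $z_0$ in which $w=w(z_0)+x_1+O(|z|^2)$. In these coordinates $\partial_{p_1}^2w=c$ at the origin. We rescale by
\begin{equation}
x_1=\hbar^{2/3}X_1,\qquad p_1=\hbar^{1/3}Y_1,\qquad(x_l,p_l)=\hbar^{1/2}(X_l,Y_l)\quad(l\ge2),
\end{equation}
so that $[\hat X_l,\hat Y_l]=\ii$. Let $\hat Q_\hbar$ be the unitary that takes wave functions of $X$ to physical wave functions. For any fixed Gaussian state $\phi$, the states $\hat Q_\hbar\phi$ are Gaussian and concentrate at $z_0$. By Taylor's formula, $[w-w(z_0)]/\epsilon$ tends pointwise to $Z=X_1+\lambda Y_1^2$, with $\lambda=c(z_0)/2$. Hence, in these states,
\begin{equation}
\ee^{-\ii\xi w(z_0)/\epsilon}\,\Phi_\cl(\xi/\epsilon)\to\int\dd X\,\dd Y\,P_\phi\,\ee^{\ii\xi Z}.
\label{limZ}
\end{equation}
When $\phi$ is the vacuum, the limit is $\ee^{-\xi^2/4}(1-\ii\lambda\xi)^{-1/2}$. For $\sigma\le\sigma_0\hbar^{2/3}$, Eq.~(\ref{airy}) then gives
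\begin{equation}
\liminf_{\hbar\to0}\Delta_{\rm FCS}(\sigma)\ge\sup_\xi\frac{\ee^{-(2\sigma_0^2+1)\xi^2/4}}{(1+\lambda^2\xi^2)^{1/4}}\left|1-\ee^{\ii\kappa(z_0)\xi^3}\right|.
\label{low2}
\end{equation}
If instead $\nabla w(z_0)=0$, the coherent state has $|\Phi_\cl(\xi/\epsilon)|\to1$, and the same bound holds with $\lambda=0$.

\begin{result}\label{r3}
(a) If $g\not\equiv0$, then for every ordering other than the FCS the correspondence holds uniformly over states with bounded moments if and only if $\sigma/\hbar^{1/2}\to\infty$. Otherwise it fails in a Glauber coherent state.

(b) If $\kappa\not\equiv0$, then for the FCS it holds uniformly if and only if $\sigma/\hbar^{2/3}\to\infty$. Otherwise it fails in a pure Gaussian state.
\end{result}

Here correspondence means $\Delta_\mu(\sigma)\to0$, and bounded moments means $M_k\le M$ for a fixed, sufficiently large $M$. Taking $\xi=1/\sigma_0$ with $\sigma_0$ large, the lower bounds are of order $\sigma_0^{-2}$ for the KD, $\sigma_0^{-4}$ for the MH and $\sigma_0^{-3}$ for the FCS. The powers of $\sigma$ in Eq.~(\ref{main2}) are therefore attained as well.

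The condition $\kappa\not\equiv0$ is mild. From $\nabla g=w''J\nabla h-h''J\nabla w$ one finds
\begin{equation}
24\kappa=w''(J\nabla b,J\nabla b)-h''(J\nabla w,J\nabla h+2J\nabla w).
\end{equation}
At a minimum of $b$ this equals $-h''(J\nabla h,J\nabla h)$. It is nonzero if $h''$ is positive definite and the trajectory that ends at the minimum of the final Hamiltonian does not start at the minimum of the initial one.

\subsection{Resolution limit of an arbitrary measurement}

One may ask whether some other measurement of work could resolve the classical distribution more finely than the FCS. Suppose $c(z_0)\ne0$, which implies $\nabla w(z_0)\ne0$. Let $\hat\Pi_\hbar(\dd W)$ be arbitrary positive operator-valued measures, and let $\sigma=O(\hbar^{2/3})$. Assume that, along a sequence $\hbar\to0$, the outcome distributions approach $P^\sigma_\cl$ in total variation, uniformly over pure Gaussian states with $M_k\le M$, where $M>\jb{z_0}^{2k}$. Passing to a subsequence, we may take $\sigma/\epsilon\to s\ge0$. Define the uniformly bounded operators
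\begin{equation}
\hat T_\hbar(\xi)=\hat Q_\hbar^\dagger\int\ee^{\ii\xi[W-w(z_0)]/\epsilon}\,\hat\Pi_\hbar(\dd W)\,\hat Q_\hbar.
\end{equation}
For each fixed coherent state $\phi$, the state $\hat Q_\hbar\phi$ eventually has $M_k\le M$. By Eq.~(\ref{limZ}), $\langle\phi|\hat T_\hbar(\xi)\phi\rangle$ then converges to the expectation value of $\ee^{-s^2\xi^2/2}\Op(\ee^{\ii\xi Z})$, where $\Op$ now refers to the variables $(X,Y)$.

This operator can be computed. In the $Y_1$ representation, $\Op(\ee^{\ii\xi Z})$ maps $f(Y_1)$ to $\ee^{\ii\lambda\xi(Y_1-\xi/2)^2}f(Y_1-\xi)$. Also $\hat Z=\ee^{\ii\lambda\hat Y_1^3/3}\hat X_1\ee^{-\ii\lambda\hat Y_1^3/3}$, so $\ee^{\ii\xi\hat Z}$ maps $f(Y_1)$ to $\ee^{\ii\lambda[Y_1^3-(Y_1-\xi)^3]/3}f(Y_1-\xi)$. Comparing the two,
\begin{equation}
\Op(\ee^{\ii\xi Z})=\ee^{-\ii\lambda\xi^3/12}\,\ee^{\ii\xi\hat Z}.
\end{equation}

A bounded operator whose expectation vanishes in all coherent states is zero. The coherent state projectors therefore span a dense subspace of the trace class, and the convergence extends to every fixed state $\phi$. Since $\hat Z$ is unitarily equivalent to $\hat X_1$, we may choose $\phi$ so that $\hat Z$ has the standard normal distribution. Then
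\begin{equation}
\langle\phi|\hat T_\hbar(\xi)\phi\rangle\to\exp\left[-\frac{1+s^2}{2}\xi^2-\frac{\ii\lambda}{12}\xi^3\right].
\end{equation}
The left-hand side is the characteristic function of a probability measure. By L\'evy's continuity theorem, so is the right-hand side. This contradicts Marcinkiewicz's theorem \cite{Mar39}, which states that the exponential of a polynomial of degree larger than two is never a characteristic function. We have proved the following.

\begin{result}\label{r4}
Suppose $c(z_0)\ne0$, $M>\jb{z_0}^{2k}$ and $\sigma=O(\hbar^{2/3})$. For any family of quantum measurements, the total variation distance between the outcome distribution and $P^\sigma_\cl$, maximized over pure Gaussian states with $M_k\le M$, stays bounded away from zero as $\hbar\to0$.
\end{result}

For Gaussian states $P^\sigma_\cl$ is a true probability density, so the obstruction is not a negativity of the target. As an example, a breathing oscillator with $d=1$ has a quadratic $w$, and $c=2w\det w''$. Result~\ref{r4} applies whenever $\det w''\ne0$.

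\section{\label{sec:ho}A case study: Exact work statistics of the dragged oscillator}

We return to the model of Ref.~\cite{Pan19}, $H=p^2/2m+\frac12m\omega^2(x-ut)^2$. The work is $w=u[p(\tau)-p(0)]=\nu+\ell$, with
\begin{equation}
\nu=mu^2(1-\cos\omega\tau),\qquad\ell=-u\left[m\omega x\sin\omega\tau+p(1-\cos\omega\tau)\right].
\end{equation}
One finds $\{g,h\}=-\omega^2\ell$, $\{g,w\}=-2\omega^2\nu$ and $c=w_2=0$. Thus $\kappa=-\omega^2(\ell+4\nu)/24$.

All Hamiltonians are quadratic, so the conjugations in Eq.~(\ref{gen}) are given exactly by classical flows. The flow of $h$ rotates the pair $(\ell,g/\omega)$ with frequency $\omega$, and the flow of $b$ rotates the pair $(\ell+2\nu,g/\omega)$. With $\zeta=\hbar\omega\eta$, this gives $\hat G_0=\hat\ell\cos(\zeta/2)+\nu\cos\zeta$. These operators commute for different $\eta$. Integrating, and using $\hat E_\theta=\ee^{-\ii\theta\eta\hat A}\hat E_0\ee^{\ii\theta\eta\hat A}$, we obtain
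\begin{equation}
\hat E_\theta=\exp\left\{\frac{\ii\nu}{\hbar\omega}\sin\zeta+\frac{2\ii}{\hbar\omega}\sin\frac\zeta2\left[\hat\ell\cos\theta\zeta-\frac{\hat g}{\omega}\sin\theta\zeta\right]\right\}.
\label{Eho}
\end{equation}
Its expansion at fixed $\eta$ reproduces Eq.~(\ref{second}).

The initial state of Ref.~\cite{Pan19} is thermal at time $-\tau'$ and is then dragged until $t=0$. It is a displaced thermal state, with mean position $-(u/\omega)\sin\omega\tau'$ and mean momentum $mu(1-\cos\omega\tau')$. The mean values of $\ell$ and $g$ are
\begin{equation}
\bar\ell=mu^2[\cos\omega\tau'-\cos\omega(\tau+\tau')]-\nu,\qquad
\bar g=-4mu^2\omega\sin\frac{\omega\tau}2\sin\frac{\omega\tau'}2\sin\frac{\omega(\tau+\tau')}2.
\end{equation}
The square bracket in Eq.~(\ref{Eho}) has variance $\nu\hbar\omega\coth(\beta\hbar\omega/2)$, where $\beta$ is the inverse temperature. Therefore
\begin{equation}
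\Tr[\hat\rho\hat E_\theta]=\exp\left\{-\frac{2\nu}{\hbar\omega}\coth\frac{\beta\hbar\omega}2\sin^2\frac\zeta2+\frac{\ii\nu}{\hbar\omega}\sin\zeta+\frac{2\ii}{\hbar\omega}\sin\frac\zeta2\left[\bar\ell\cos\theta\zeta-\frac{\bar g}{\omega}\sin\theta\zeta\right]\right\}.
\label{exact}
\end{equation}
At fixed $\beta$ and $\eta$, this tends to $\exp[\ii\eta(\nu+\bar\ell)-\nu\eta^2/\beta]$ for every $\theta$, in agreement with Ref.~\cite{Pan19}.

At zero temperature the state is a Glauber coherent state, and the natural variable is $y=(W-\nu-\bar\ell)/\hbar^{1/2}$. Classically $y$ is Gaussian with variance $\nu\omega$. By Eq.~(\ref{exact}), the characteristic function of $y$ tends to $\ee^{-\nu\omega\xi^2/2}$ for the FCS, but to $\ee^{-\nu\omega\xi^2/2}\cos(\bar g\xi^2/2)$ for the MH. The latter corresponds to the density
\begin{equation}
\mathrm{Re}\left\{\frac{1}{\sqrt{2\pi(\nu\omega+\ii\bar g)}}\exp\left[-\frac{y^2}{2(\nu\omega+\ii\bar g)}\right]\right\},
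\end{equation}
which changes sign whenever $\bar g\ne0$. Smoothing with $\sigma=\sigma_0\hbar^{1/2}$ only replaces $\nu\omega$ by $\nu\omega+\sigma_0^2$. The negativity of the MH thus survives the limit $\hbar\to0$ at the scale of the work fluctuations themselves.

To reach the limit of the FCS, take a Gaussian state concentrating at $z_0$ in which $\hat\ell$ has variance $\hbar^{4/3}$. By Eq.~(\ref{Eho}), the FCS characteristic function of $(W-\nu-\bar\ell)/\hbar^{2/3}$ tends to $\exp[-\xi^2/2+\ii\kappa(z_0)\xi^3]$, as Eq.~(\ref{airy}) predicts.

\section{\label{sec:disc}Discussion and conclusion}

\subsection{Systems without a phase space}

Equation~(\ref{gen}) and Appendix~\ref{app:L1} hold for any bounded self-adjoint $\hat A$ and $\hat B$. We can therefore compare the FCS directly with the distribution $P_D$ of the work operator $\hat D$. Let
\begin{equation}
\Gamma=\tfrac1{24}\|[\hat A,[\hat A,\hat B]]\|+\tfrac1{12}\|[\hat B,[\hat B,\hat A]]\|,
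\end{equation}
the usual error constant of the Strang splitting \cite{Chi21}. In $\hat G_0$, replace $\ee^{\ii\eta\hat B}\hat D\ee^{-\ii\eta\hat B}$ by $\hat D+\ii\eta[\hat A,\hat B]$. This changes $\hat G_0$ by at most $\eta^2\|[\hat B,[\hat B,\hat A]]\|/4$. The resulting operator equals $\hat D$ at $\eta=0$, and its derivative has norm $|\eta|\,\|[\hat A,[\hat A,\hat B]]\|/4$. Hence $\|\hat G_0-\hat D\|\le3\Gamma\eta^2$. Equation~(\ref{CB}), with $\hat W=\hat D$ and $\Psi=(\hat E_0-\ee^{\ii\eta\hat D})\psi$, gives for every state and every $\sigma>0$
\begin{equation}
\int\dd W\,|P^\sigma_{\rm FCS}-P^\sigma_D|\le\frac{\Gamma}{\sigma^3}\left\{\frac12\int\dd\xi\,[\xi^6+(3\xi^2+\xi^4)^2]\,\ee^{-\xi^2}\right\}^{1/2}\le\frac{5\Gamma}{\sigma^3}.
\end{equation}
For a sudden quench of $L$ lattice spins with bounded finite-range interactions, $\Gamma=O(L)$. The FCS is then asymptotically a true probability distribution at any resolution $\sigma\gg L^{1/3}$, in every state. This extends the Ising result of Ref.~\cite{Fra23} to all such models, and to resolutions below the fluctuation scale $L^{1/2}$.

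\subsection{Choice of quasi-probability}

The axioms of Ref.~\cite{Pei23}, which include the requirement that work be a difference of two energy eigenvalues, select the MH. Result~\ref{r3} shows that a different requirement selects the FCS: it is the only ordering whose work fluctuations in a minimal wave packet become classical. When $g\not\equiv0$, no ordering in Eq.~(\ref{Phi}) is both the MH and classical at that scale, so one must choose between the two requirements. Result~\ref{r1} also quantifies how the no-go theorem of Ref.~\cite{Per17} loses its force. The FCS has the correct mean and agrees with the TPM on incoherent states, and its negativity is $O(\hbar^2/\sigma^3)$.

\subsection{Range of validity}

Our constants depend on the duration $\tau$ and on $d$, and we make no claim about times that grow as $\hbar\to0$. Assumption~(\ref{hyp}) excludes hard walls, singular potentials and faster than quadratic growth at infinity, although any smooth potential satisfies it after a modification outside an arbitrarily large ball. The lower bounds are worst-case statements, and a particular state may remain classical at finer resolution.

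To summarize, we have proved the quantum-classical correspondence of work distributions for all initial states with bounded moments, with sharp error bounds in $\hbar$ and in the energy resolution. The FCS is classical down to the scale $\hbar^{2/3}$, which in general no measurement can pass. The MH and all other orderings are classical only down to $\hbar^{1/2}$. The definitions that agree at leading order in Ref.~\cite{Pan19} are thus separated by their classical limit.

\appendix

\section{\label{app:osc}Derivation of Eqs.~(\ref{bdd}), (\ref{moyal}) and (\ref{tail})}

We use three standard facts.

(i) For $f\in S_n$, $\|\Op(f)\psi\|_j\le C\|\psi\|_{j+n}$, where $C$ is controlled by finitely many of the constants $C_\alpha$. The Moyal expansion of two symbols in $S$ has its $N$th remainder in $\hbar^NS$ \cite{Zwo12}. Uniformly in $\hbar\le1$, the norm $\|\psi\|_j$ is equivalent to $\sum_{|\alpha|\le j}\|\hat z^\alpha\psi\|$. It is also equivalent to the $L^2(\dd z/(2\pi\hbar)^d)$ norm of $\jb{z}^j\langle e_z|\psi\rangle$, where $e_z$ is the coherent state centered at $z$.

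(ii) Under Eq.~(\ref{hyp}), $\varphi_t$ and its inverse have bounded derivatives of all positive orders, by Gronwall's inequality for the variational equations \cite{Bou02}. Composition with them therefore preserves each $S_n$. In particular $w\in S_2$.

(iii) Under Eq.~(\ref{hyp}), the evolution operators exist and preserve the Schwartz space \cite{Mas17}. By (i), $\hbar^{-1}\|[\hat H,\hat z^\alpha]\psi\|\le C\|\psi\|_{|\alpha|}$. Gronwall's inequality then shows that evolution over a time $t$ increases $\|\psi\|_j$ by at most $C\ee^{C|t|}$, uniformly in $\hbar$. Now $\ee^{\ii\eta\hat A}$ and $\ee^{\ii\eta\hat H(\tau)}$ are evolutions over a time $\hbar|\eta|\le\epsilon|\eta|$. Hence $\hat U(t)$ and all the unitary factors in Eq.~(\ref{gen}) are $\cO(1)$.

The function $\tw$ lies in $S_2$ uniformly in $\hbar$, and its derivatives are also bounded by $C_\alpha R^2$. Suppose first that $|\eta|>\hbar^{-3/4}$. By (i), every operator in Eqs.~(\ref{bdd}) and (\ref{moyal}) is bounded by a power of $|\eta|$. In this range $\hbar^{-1}\le|\eta|^{4/3}$ and $\epsilon|\eta|\ge|\eta|^{1/9}$, so the exponential in Eq.~(\ref{bigO}) makes both estimates hold trivially. From now on let $|\eta|\le\hbar^{-3/4}$, and put $F=\hbar\eta\tw$. All derivatives of $F$ are $O(\hbar^{1/20})$, and $\|F''\|\le1$ for small $\hbar$.

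To prove Eq.~(\ref{bdd}), we use almost diagonalization in coherent states, a standard method for Fourier integral operators \cite{Cor10}. Let $a\in S_n$, $y=(z+z')/2$ and $\Theta=\nabla F(y)-J(z-z')$. The cross Wigner function of two coherent states is a modulated Gaussian, which gives
\begin{equation}
|\langle e_z|\Op(a\ee^{\ii F/\hbar})e_{z'}\rangle|=\pi^{-d}\left|\int\dd v\,a(y+\sqrt\hbar v)\,\ee^{-|v|^2+\ii r(v)}\,\ee^{\ii v\cdot\Theta/\sqrt\hbar}\right|,
\end{equation}
with $r(v)=[F(y+\sqrt\hbar v)-F(y)-\sqrt\hbar v\cdot\nabla F(y)]/\hbar$. All derivatives of $r$ of positive order are bounded by $C_\alpha\jb{v}$. Integration by parts therefore bounds the matrix element by $C_N\jb{y}^n(1+|\Theta|/\sqrt\hbar)^{-N}$ for every $N$. Since $|z-z'|\le|\Theta|+C$, both $\jb{z}$ and $\jb{y}$ are at most $C\jb{z'}\jb{\Theta}$. Consequently
\begin{equation}
\jb{z}^j\,|\langle e_z|\Op(a\ee^{\ii F/\hbar})e_{z'}\rangle|\,\jb{z'}^{-j-n}\le C(1+|\Theta|/\sqrt\hbar)^{-2d-1}.
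\end{equation}
For fixed $z'$, the map $z\mapsto\Theta$ has derivative $F''/2-J$. Because $J$ is orthogonal and $\|F''\|\le1$, this map is injective and its Jacobian has modulus at least $2^{-2d}$. The integral of the right-hand side over $\dd z/(2\pi\hbar)^d$ is thus bounded, and the same holds with $z$ and $z'$ exchanged. The Schur test and (i) give $\|\Op(a\ee^{\ii F/\hbar})\psi\|_j\le C\|\psi\|_{j+n}$, which is Eq.~(\ref{bdd}).

For Eq.~(\ref{moyal}), let $\star_t$ be the Moyal product with $\hbar$ replaced by $t\hbar$, where $0\le t\le1$. For $f\in S_n$ and $a\in S_{n'}$, its oscillatory integral representation gives $f\star_t(a\ee^{\ii F/\hbar})=a_t\ee^{\ii F/\hbar}$, with
\begin{equation}
a_t(z)=\pi^{-2d}\iint\dd v'\,\dd v\,f(z+v')\,a(z+t\hbar v)\,\ee^{\ii[F(z+t\hbar v)-F(z)]/\hbar}\,\ee^{2\ii v'\cdot Jv}.
\end{equation}
The $z$ derivatives of $[F(z+t\hbar v)-F(z)]/\hbar$ are $O(|v|)$, and all its derivatives that involve $v$ are $O(1)$. Hence $\partial_z^\alpha\partial_{v'}^{\alpha'}\partial_v^{\alpha''}$ of the factor multiplying $\ee^{2\ii v'\cdot Jv}$ is bounded by $C\jb{z}^{n+n'}\jb{v'}^n\jb{v}^{n'+|\alpha|}$. Integration by parts in $v'$ and in $v$ produces arbitrary negative powers of $\jb{v}$ and $\jb{v'}$. Thus $a_t\in S_{n+n'}$, uniformly in $t$.

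Taylor's formula in $t$ expresses the remainder of Eq.~(\ref{moyal}) as $\hbar^N$ times integrals over $t$ of terms $\partial^\alpha f\star_t\partial^{\alpha'}(a\ee^{\ii\eta\tw})$ with $|\alpha|=|\alpha'|=N$. The second factor is $\jb{\eta}^N\ee^{\ii\eta\tw}$ times an element of $S$. The preceding paragraph and Eq.~(\ref{bdd}) now give Eq.~(\ref{moyal}).

Finally, the cross Wigner function obeys $|P_{\phi,\psi}|\le(\pi\hbar)^{-d}\|\phi\|\,\|\psi\|$ and $z_lP_{\phi,\psi}=\frac12(P_{\hat z_l\phi,\psi}+P_{\phi,\hat z_l\psi})$. Iterating gives $|P_\psi(z)|\le C\hbar^{-d}\jb{z}^{-k}\|\psi\|_k^2$. Since $R=\hbar^{-1/10}$, Eq.~(\ref{tail}) follows for large $k$.

\section{\label{app:gen}Derivation of Eqs.~(\ref{Gexp}) and (\ref{second})}

We begin with the usual proof of Egorov's theorem \cite{Bou02}. The symbol $f_t=b\circ\varphi_t^{-1}$ satisfies $\partial_tf_t+\{f_t,H\}=0$, with $f_0=b$ and $f_\tau=H(\cdot,\tau)$. The Moyal expansion of the commutator gives
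\begin{equation}
\frac{\dd}{\dd t}\left[\hat U^\dagger\Op(f_t)\hat U\right]=\frac{\hbar^2}{24}\hat U^\dagger\Op(H\Lambda^3f_t)\hat U+\cO(\hbar^4).
\end{equation}
The same computation for any $f\in S$ shows that $\hat U^\dagger(t)\Op(f)\hat U(t)=\Op(f\circ\varphi_t)+\cO(\hbar^2)$. Integrating over $t$, we obtain
\begin{equation}
\hat B=\Op(b+\hbar^2w_2)+\cO(\hbar^4),\qquad\hat D=\Op(w+\hbar^2w_2)+\cO(\hbar^4).
\end{equation}

For $f\in S$ we have $\ii[\hat A,\Op(f)]=\hbar\Op(\{f,h\})+\cO(\hbar^3)$. By the last equation, the same holds with $(\hat A,h)$ replaced by $(\hat B,b)$. In particular $[\hat A,\hat B]=\cO(\hbar)$. Taylor's formula in $\eta$, with integral remainder, and fact (iii) give
\begin{equation}
\ee^{\ii\eta\hat A}\Op(f)\ee^{-\ii\eta\hat A}=\Op\left(f+\hbar\eta\{f,h\}+\tfrac12\hbar^2\eta^2\{\{f,h\},h\}\right)+\cO(\hbar^3\jb{\eta}^3),
\label{conj}
\end{equation}
and likewise for $(\hat B,b)$.

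Since $\{w,b\}=g$, the square bracket in Eq.~(\ref{gen}) has the symbol $w+\hbar^2w_2+(1-q)[\hbar\eta g+\frac12\hbar^2\eta^2\{g,b\}]$, up to $\cO(\hbar^3\jb{\eta}^3)$. We apply Eq.~(\ref{conj}) with $\eta$ replaced by $-q\eta$. The coefficient of $\hbar\eta$ becomes $(1-2q)g=-2\theta g$. The coefficient of $\hbar^2\eta^2$ becomes
\begin{equation}
\tfrac12(1-q)\{g,h+w\}-q(1-q)\{g,h\}+\tfrac12q^2\{g,h\}=\gamma_\theta.
\end{equation}
This proves Eq.~(\ref{Gexp}).

Now let $\eta$ be bounded, and set $\hat K_2=\Op[(1+\hbar a_1+\hbar^2a_2)\ee^{\ii\eta\tw}]$, with $a_1=a_2=0$ at $\eta=0$. By Eqs.~(\ref{Gexp}) and (\ref{moyal}), $(\partial_\eta-\ii\hat G_\theta)\hat K_2=\cO(\hbar^3)$ provided that
\begin{align}
-\ii\partial_\eta a_1&=-2\theta\eta g,\\
-\ii\partial_\eta a_2&=w_2+\eta^2\gamma_\theta+\frac{\eta^2c-\ii\eta\,w\Lambda^2w}{8}+\frac{\ii}{2}\{w,a_1\}-2\theta\eta g\,a_1+\theta\eta^2\{g,w\}.
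\end{align}
The solutions are
\begin{equation}
a_1=-\ii\theta\eta^2g,\qquad
a_2=\ii\eta w_2+\frac{\eta^2}{16}w\Lambda^2w+\ii\eta^3\kappa+\frac{\theta^2}{2}\left(\ii\eta^3\{g,h\}-\eta^4g^2\right).
\end{equation}
Since $\partial_\eta(\hat E_\theta^\dagger\hat K_2)=\hat E_\theta^\dagger(\partial_\eta-\ii\hat G_\theta)\hat K_2$ and $\hat E_\theta$ is unitary, $\|(\hat E_\theta-\hat K_2)\psi\|\le C\hbar^3\|\psi\|_k$. Averaging over $\mu$ and using Eq.~(\ref{tail}) gives Eq.~(\ref{second}).

\section{\label{app:L1}Derivation of Eq.~(\ref{L1})}

The argument is a vector-valued form of the Carlson-Beurling inequality. Set $\Xi(\eta)=\ee^{-\sigma^2\eta^2/2}\ee^{-\ii\eta\hat W}\Psi(\eta)$, and write it as a Fourier integral, $\Xi(\eta)=\int\dd y\,\ee^{\ii\eta y}\check\Xi(y)$. Then
\begin{equation}
\ee^{-\sigma^2\eta^2/2}\langle\psi|\Psi(\eta)\rangle=\int\dd y\,\langle\psi|\ee^{\ii\eta(\hat W+y)}\check\Xi(y)\rangle.
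\end{equation}
By the spectral theorem, the integrand is the Fourier transform of a complex measure of total variation at most $\|\check\Xi(y)\|$. Hence $\int|F^\sigma|\dd W\le\int\|\check\Xi\|\dd y$. The Cauchy-Schwarz inequality with the weight $1+y^2/\sigma^2$ and Plancherel's theorem give
\begin{equation}
\int\dd W\,|F^\sigma|\le\left[\frac\sigma2\int\dd\eta\left(\|\Xi\|^2+\sigma^{-2}\|\partial_\eta\Xi\|^2\right)\right]^{1/2}.
\label{CB}
\end{equation}
Under the hypothesis of Eq.~(\ref{L1}),
\begin{equation}
\|\Xi\|\le\sum_nr_n\frac{|\eta|^{n+1}}{n+1}\,\ee^{C\epsilon|\eta|-\sigma^2\eta^2/2},\qquad
\|\partial_\eta\Xi\|\le\sum_nr_n\left(|\eta|^n+\frac{\sigma^2|\eta|^{n+2}}{n+1}\right)\ee^{C\epsilon|\eta|-\sigma^2\eta^2/2}.
\end{equation}
Substituting $\eta=\xi/\sigma$ and using $\epsilon\le\sigma$ proves Eq.~(\ref{L1}).

\section{\label{app:scal}Derivation of Eqs.~(\ref{fresnel}) and (\ref{airy})}

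Let $\psi$ concentrate at $z_0$, and let $|\eta|\le\xi_0/\epsilon$ for a fixed $\xi_0$. Then the exponential in Eq.~(\ref{bigO}) is bounded and $\hbar\jb{\eta}\to0$. Take a fixed $f\in S$ and write $f-f(z_0)=\sum_lf_l\,(z-z_0)_l$ with $f_l\in S$. The Moyal product with a linear function terminates after two terms, so
\begin{equation}
\Op\left([f-f(z_0)]\,\ee^{\ii\eta\tw}\right)=\sum_l\Op(f_l\,\ee^{\ii\eta\tw})\,(\hat z-z_0)_l+\cO(\hbar\jb{\eta}).
\end{equation}
By Eq.~(\ref{bdd}), it follows that $\Op(f\ee^{\ii\eta\tw})\psi=f(z_0)\hat K\psi+o(1)$ in norm. Three applications of Eq.~(\ref{conj}) give $\hat E_\theta^\dagger\Op(f)\hat E_\theta=\Op(f)+\cO(\hbar\jb{\eta})$. Together with the case $\eta=0$ of the preceding estimate, this yields $\Op(f)\hat E_\theta\psi=f(z_0)\hat E_\theta\psi+o(1)$. Both statements are uniform in $\eta$ and $\theta$.

For $|\eta|\le\xi_0\hbar^{-1/2}$, Eqs.~(\ref{resK}) and (\ref{resE}) become
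\begin{equation}
(\partial_\eta-\ii\hat W)\hat K\psi=O(\hbar),\qquad
\left(\partial_\eta-\ii\hat W+2\ii\theta\hbar\eta\,g(z_0)\right)\hat E_\theta\psi=o(\hbar^{1/2}).
\end{equation}
Integrating up to $\eta=\xi\hbar^{-1/2}$ gives $\hat K\psi=\ee^{\ii\eta\hat W}\psi+o(1)$ and $\hat E_\theta\psi=\ee^{-\ii\theta g(z_0)\xi^2}\ee^{\ii\eta\hat W}\psi+o(1)$. With Eq.~(\ref{tail}), this proves Eq.~(\ref{fresnel}).

For $\theta=0$ and $|\eta|\le\xi_0/\epsilon$, we have $\hbar^2\eta^2=O(\epsilon)$, and the remainders in Eqs.~(\ref{resK}) and (\ref{resE}) are $O(\hbar)=o(\epsilon)$. Thus
\begin{equation}
\left(\partial_\eta-\ii\hat W+\tfrac{\ii}{8}\hbar^2\eta^2c(z_0)\right)\hat K\psi=o(\epsilon),\qquad
\left(\partial_\eta-\ii\hat W-\ii\hbar^2\eta^2\gamma_0(z_0)\right)\hat E_0\psi=o(\epsilon).
\end{equation}
Integrating up to $\eta=\xi/\epsilon$ gives $\hat K\psi=\ee^{-\ii c(z_0)\xi^3/24}\ee^{\ii\eta\hat W}\psi+o(1)$ and $\hat E_0\psi=\ee^{\ii\gamma_0(z_0)\xi^3/3}\ee^{\ii\eta\hat W}\psi+o(1)$. Since $\kappa=\gamma_0/3+c/24$, Eq.~(\ref{airy}) follows.

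\end{document}
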